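\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nm}{\mathbb N}
\newcommand{\vs}{\varrho_\star}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\title{A short proof of the characterization of constrained minimizers of the von Neumann entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duboscq and Pinaud showed that the density operator on an interval which minimizes the von Neumann entropy, for given local density and local kinetic energy, has full rank and solves a self-consistent eigenvalue problem. We give a short proof of their theorem. The Hahn--Banach theorem supplies Lagrange multipliers, rank one perturbations give the eigenvalue equation, and two choices of test functions identify the multipliers as bounded functions. Neither a parametrization of the feasible set nor a regularized minimization problem is needed. We also correct computational slips in the coefficients of the original statement, and obtain a closed formula for the multiplier of the energy constraint.
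\end{abstract}

\section{Introduction}

We study the variational problem
\begin{equation}\label{probmin}
\min_{\varrho\in\calA}\ \Tr(\varrho\log\varrho-\varrho),
\end{equation}
where $\calA$ consists of the positive trace class operators on $L^2(0,1)$ whose particle density and kinetic energy density are two given functions of the position.

Solutions to \eqref{probmin} are the quantum counterparts of local Maxwellians. Degond and Ringhofer \cite{DR} use them to close the moment equations of quantum dynamics, as Levermore \cite{Lev} did in kinetic theory. A formal application of the multiplier rule predicts that the minimizer is
\begin{equation}\label{gibbs}
\vs=e^{-\calH_\star},
\end{equation}
where $\calH_\star$ is a second order differential operator whose coefficients are the multipliers of the constraints. For the free energy under the density constraint alone, \eqref{gibbs} was proved by M\'ehats and Pinaud \cite{MP} on an interval, and by Duboscq and Pinaud \cite{DP-dens} in $\mathbb R^d$. With the energy constraint, the latter authors obtained existence and uniqueness of minimizers in \cite{DP-JMPA,DP-Gibbs}, and the one-dimensional characterization \eqref{gibbs} in \cite[Theorem 2.4]{DP}. This characterization is our subject. We know of no proof of it other than the original one.

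The proof in \cite{DP} varies $\vs$ inside $\calA$. This calls for curves of positive operators that preserve both constraints, and these are built with the implicit function theorem. Since the logarithm is singular at zero, the construction is applied to the minimizers of regularized entropies. Their spectral elements and multipliers must then be shown to converge.

We remove the constraints first. Every pair of constraints close to the given one is realized by an explicit rank one operator. The minimal entropy is therefore a locally bounded convex function of the constraints, and it has a subgradient. Thus $\vs$ minimizes a free energy without constraints, and we may add to it any rank one operator with a Lipschitz range. This gives the full rank property, the eigenvalue equation and the minimization principle together. At that point the multipliers are only elements of the duals of $W^{1,\infty}$ and $L^\infty$. Summing the eigenvalue equations against two test sequences shows that they are bounded functions, and computes them.

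Several of the ideas have precedents. Potentials appear as subgradients in Lieb's density functional theory \cite{Lieb}. Sutter, Penz, Ruggenthaler, van Leeuwen and Giesbertz \cite{S1,S2} obtain such subgradients in one dimension, at zero and at positive temperature, from local boundedness in a Sobolev norm. Our first step follows this idea; in their work only the density is constrained and the potential is a distribution. Our rank one operators use a phase, in the spirit of Harriman \cite{Har}. Showing afterwards that a multiplier in $(L^\infty)^*$ is a function is a familiar device in optimal control, see \cite{Dmi}. Rank one perturbations are used to prove full rank in \cite{MP,DP}. From \cite{DP} we also take the two test sequences, which are the directions of perturbation used there, the estimate of Lemma \ref{basic}(iii), and the final passage from a form inequality to the minimization principle. Everything we need from these works is proved below.

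Section \ref{secmain} contains the setting and the statement, including the corrections to the coefficients. The theorem is proved in Section \ref{secproof}. Section \ref{otherproof} contains the proofs of an elementary lemma and of a complement to the theorem.

\section{Main result}\label{secmain}

\paragraph{Notation.} Function spaces are over $\Omega=[0,1]$ and are complex, unless they carry the subscript $r$ for real. We write $\nabla=d/dx$, $\Delta=\nabla^2$, $\langle f,g\rangle=\int_\Omega f^*g\,dx$ and $\Nm=\{0,1,\dots\}$. A density operator is a positive trace class operator $\varrho=\sum_{p\in\Nm}\rho_p\proj{\phi_p}$ on $L^2$, with $\{\rho_p\}$ nonincreasing and $\{\phi_p\}$ orthonormal. Terms with $\rho_p=0$ are omitted from sums weighted by $\rho_p$. The symbol $\lesssim$ denotes an inequality up to a multiplicative constant.

\paragraph{Setting of the problem.} Let $\calE^+$ be the convex cone of density operators with finite kinetic energy, $\sum_p\rho_p\|\phi_p\|_{H^1}^2<\infty$. For $\varrho\in\calE^+$, the local density, kinetic energy and current are
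\[
n[\varrho]=\sum_p\rho_p|\phi_p|^2,\qquad
k[\varrho]=\sum_p\rho_p|\nabla\phi_p|^2,\qquad
j[\varrho]=\Im\sum_p\rho_p\phi_p^*\nabla\phi_p .
\]
They depend linearly on $\varrho$. The entropy and the feasible set are
\[
S(\varrho)=\sum_p s(\rho_p),\quad s(x)=x\log x-x,\qquad
\calA(n,k)=\{\varrho\in\calE^+:\ n[\varrho]=n,\ k[\varrho]=k\}.
\]
The hypotheses on $(n,k)$ are those of \cite{DP}.

\paragraph{Assumptions A.}
\begin{enumerate}
\item $\sqrt n\in H^1$, $\Delta n\in L^2$ and $\min_\Omega n>0$.
\item $k\in L^\infty$.
\item $a^{-1}:=k-|\nabla\sqrt n|^2$ is bounded below a.e.\ by a positive constant.
\end{enumerate}
In particular, $n$ and $1/n$ belong to $W^{1,\infty}$, and $a$ and $1/a$ belong to $L^\infty$. As in \cite{DP}, the theorem takes as given the unique minimizer $\vs$ of $S$ in $\calA(n,k)$; see \cite{DP-JMPA} and \cite[Section 2]{DP} for its existence. We will not use the condition on $\Delta n$.

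\paragraph{Main result.} Let $\{\rho_p,\phi_p\}$ be the spectral elements of $\vs$, and set
\[
b=\frac{\nabla n}{2n},\qquad
D\varphi=\sqrt n\,\nabla\Big(\frac{\varphi}{\sqrt n}\Big)=\nabla\varphi-b\varphi,\qquad
h=-n[\vs\log\vs]=-\sum_p\rho_p\log(\rho_p)|\phi_p|^2 .
\]
Define
\begin{align}
K_0(x,y)&=2\Re\sum_p\rho_p\phi_p^*(x)\nabla\phi_p(y),\notag\\
K(x,y)&=\frac{K_0(x,y)}{2n(x)}+\frac{a(x)\nabla n(x)}{4n(x)}\,D_xK_0(x,y),\label{defK}\\
\gamma_\star(x)&=2\Re\sum_p\rho_p\nabla\phi_p(x)\int_x^1\phi_p^*(y)\Big(\log\rho_p+\frac{h(y)}{n(y)}\Big)dy,\notag
\end{align}
and the Volterra operators
\[
\calL_Kf(x)=\int_0^xK(x,y)f(y)\,dy,\qquad \calL_K^*f(x)=\int_x^1K(y,x)f(y)\,dy .
\]
With $m_0$ the solution to
\begin{equation}\label{adj}
m_0=\calL_K^*m_0-\gamma_\star,
\end{equation}
we put
\begin{equation}\label{defA}
m_\star=\frac{a\,m_0}{2},\qquad A_\star=\frac hn-\frac{m_\star}{a\,n},
\end{equation}
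and, for $\psi,\varphi\in H^1$,
\begin{equation}\label{defQ}
\calQ_\star(\psi,\varphi)=\int_0^1m_\star\,(D\psi)^*D\varphi\,dx+\int_0^1A_\star\,\psi^*\varphi\,dx .
\end{equation}

\begin{theorem}\label{mainth}
Suppose that Assumptions A hold and that $\vs$ is the unique minimizer of $S$ in $\calA(n,k)$. Then:
\begin{itemize}
\item[(i)] The kernel of $\vs$ is $\{0\}$. In particular $\rho_p>0$ for every $p\in\Nm$.
\item[(ii)] The functions $h$, $K$ and $\gamma_\star$ are bounded, and \eqref{adj} has exactly one solution in $L^\infty$. Moreover $m_\star,A_\star\in L^\infty$ and $m_\star\geq0$.
\item[(iii)] With $\calK_p=\{\varphi\in H^1:\ \|\varphi\|_{L^2}=1,\ \langle\phi_q,\varphi\rangle=0\text{ for }q<p\}$, we have
\begin{equation}\label{minieig}
-\log\rho_p=\min_{\varphi\in\calK_p}\calQ_\star(\varphi,\varphi)=\calQ_\star(\phi_p,\phi_p),\qquad p\in\Nm .
\end{equation}
\item[(iv)] The current $j[\vs]$ is zero.
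\end{itemize}
\end{theorem}

The case of a prescribed current reduces to this one by a change of gauge \cite[Section 2]{DP}. The following complement is not used in the proof of the theorem. It solves \eqref{adj} in closed form and shows that there is no freedom in the choice of the coefficients.

\begin{proposition}\label{coef}
Under the hypotheses of Theorem \ref{mainth}:
\begin{itemize}
\item[(i)] $m_\star>0$ a.e., $h\in H^1$, and
\[
m_\star(x)=\frac12\sqrt{\frac{a(x)}{n(x)}}\int_x^1\sqrt{a\,n^3}\;\nabla\Big(\frac hn\Big)dy\qquad\text{a.e.}
\]
\item[(ii)] If \eqref{minieig} holds for the form \eqref{defQ} with some $m,A\in L^\infty_r$ in place of $m_\star,A_\star$, then $m=m_\star$ and $A=A_\star$.
\end{itemize}
\end{proposition}

\begin{remark}\label{slips}
Our formulas differ in three places from those printed in the arXiv version of \cite{DP}. There, \eqref{adj} is first stated with $+\gamma_\star$, although it is derived with $-\gamma_\star$ in \cite[Proposition 3.8]{DP}. Also, \eqref{defK} has $\nabla_x$ in place of $D_x$, and $A_\star$ has $k$ in place of $1/a$. These last two differences are terms proportional to $|\nabla n|^2$, which go missing in the linearization of the constraints in \cite[Section 4.1]{DP}.

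The corrections are forced. If \eqref{minieig} held with some $m\in L^\infty_r$ and with the printed potential $A=(h-mk)/n$, then Proposition \ref{coef} would give $m=m_\star>0$ and $m_\star(k-1/a)=m_\star|\nabla\sqrt n|^2=0$ a.e. So $n$ would be constant, and in that case the two versions of $K$ and $A_\star$ agree.
\end{remark}

\section{Proof of Theorem \ref{mainth}}\label{secproof}

\paragraph{Outline of the proof.} Step 1 produces the multipliers as linear functionals. Step 2 derives the eigenvalue equation for the form they define. Step 3 identifies the multipliers with $A_\star$ and $m_\star$, and Step 4 collects the results.

We use one theorem of convex analysis, a form of the Hahn--Banach theorem \cite[Chapter I, Lemma 2.1 and Proposition 5.2]{ET}:

\smallskip
\noindent\emph{Let $X$ be a real normed space and let $V:X\to[-\infty,+\infty]$ be convex, finite at $x_0$, and bounded above near $x_0$. Then there is $\ell\in X^*$ such that $V(x)+\ell(x)\geq V(x_0)+\ell(x_0)$ for all $x\in X$.}
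\smallskip

We also need the following standard facts, whose proofs are recalled in Section \ref{proofbasic}.

\begin{lemma}\label{basic}
Let $\varrho\in\calE^+$ have spectral elements $\{\rho_p,\phi_p\}$.
\begin{itemize}
\item[(i)] $\sum_p\rho_p(1+\log^2\rho_p)<\infty$. In particular $S(\varrho)$ is finite.
\item[(ii)] (Peierls' inequality) $\sum_qs(\langle\chi_q,\varrho\chi_q\rangle)\leq S(\varrho)$ for every orthonormal basis $\{\chi_q\}$ of $L^2$. Consequently $S$ is convex on $\calE^+$.
\item[(iii)] $\sum_p\rho_p(1+|\log\rho_p|)\|\phi_p\|_{L^\infty}^2<\infty$. In particular $n[\varrho]$ and $n[\varrho\log\varrho]$ are bounded.
\end{itemize}
\end{lemma}

\subsection{Step 1: Existence of multipliers}

We work in the convex cone $\calC=\{\varrho\in\calE^+:\ k[\varrho]\in L^\infty\}$. For $\varrho\in\calC$ we have $n[\varrho]\in W_r^{1,\infty}$, since $|\nabla n[\varrho]|\leq2\sqrt{n[\varrho]k[\varrho]}$. Set
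\[
\tau[\varrho]=\sum_p\rho_p|D\phi_p|^2=k[\varrho]-b\,\nabla n[\varrho]+b^2n[\varrho]\in L_r^\infty .
\]
If $n[\varrho]=n$, then $\tau[\varrho]=k[\varrho]-|\nabla\sqrt n|^2$. Hence $\calA(n,k)$ is the set of $\varrho\in\calC$ with $n[\varrho]=n$ and $\tau[\varrho]=1/a$.

\begin{proposition}\label{mult}
There are $\alpha\in(W_r^{1,\infty})^*$ and $\mu\in(L_r^\infty)^*$, with $\mu(f)\geq0$ for $f\geq0$, such that $\vs$ minimizes
\[
F(\varrho)=S(\varrho)+\alpha(n[\varrho])+\mu(\tau[\varrho])
\]
over all of $\calC$.
\end{proposition}

\begin{proof}
For $(\nu,g)\in W_r^{1,\infty}\times L_r^\infty$, let
\[
V(\nu,g)=\inf\{S(\varrho):\ \varrho\in\calC,\ n[\varrho]=\nu,\ \tau[\varrho]=g\}.
\]
The function $V$ is convex, since $S$ is convex and the constraints are linear, and $V(n,1/a)=S(\vs)$ is finite. Suppose that $\min\nu>0$ and $g\geq|D\sqrt\nu|^2$, and define
\[
\varphi=\sqrt\nu\,e^{i\theta},\qquad \theta(x)=\int_0^x\Big(\frac{g-|D\sqrt\nu|^2}{\nu}\Big)^{1/2}dy .
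\]
Then $\varphi\in W^{1,\infty}$, $|\varphi|^2=\nu$ and $|D\varphi|^2=|D\sqrt\nu|^2+\nu|\nabla\theta|^2=g$. Therefore
\begin{equation}\label{upper}
V(\nu,g)\leq S(\proj\varphi)=s\Big(\int_0^1\nu\,dx\Big).
\end{equation}
Since $D\sqrt n=0$, and since $n$ and $1/a$ have positive lower bounds, \eqref{upper} holds in a neighborhood of $(n,1/a)$. So $V$ is bounded above near this point, and there are continuous linear functionals $\alpha,\mu$ such that, for all $(\nu,g)$,
\begin{equation}\label{subgrad}
V(\nu,g)+\alpha(\nu)+\mu(g)\geq V(n,1/a)+\alpha(n)+\mu(1/a)=F(\vs).
\end{equation}
Taking $(\nu,g)=(n[\varrho],\tau[\varrho])$ gives $F(\varrho)\geq F(\vs)$. Taking $(\nu,g)=(n,Rf)$ with $f\geq0$ and $R>0$, we see from \eqref{upper} and \eqref{subgrad} that $R\mu(f)$ is bounded below as $R\to\infty$. Hence $\mu(f)\geq0$.
\end{proof}

\subsection{Step 2: The eigenvalue equation}

Extend $\alpha$ and $\mu$ to complex functions by linearity, and consider the Hermitian form
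\[
Q(\psi,\varphi)=\alpha(\psi^*\varphi)+\mu\big((D\psi)^*D\varphi\big),\qquad\psi,\varphi\in W^{1,\infty}.
\]
From now on $\{\rho_p,\phi_p\}$ are the spectral elements of $\vs$, and $\lambda_p=-\log\rho_p$. Note that $\phi_p\in W^{1,\infty}$ when $\rho_p>0$, because $\rho_p|\nabla\phi_p|^2\leq k$.

\begin{proposition}\label{eig}
The kernel of $\vs$ is $\{0\}$. For all $\varphi\in W^{1,\infty}$, $\eta>0$ and $p\in\Nm$,
\begin{align}
Q(\varphi,\varphi)&\geq-\langle\varphi,\log(\vs+\eta)\varphi\rangle,\label{ineq}\\
Q(\phi_p,\varphi)&=\lambda_p\langle\phi_p,\varphi\rangle.\label{EL}
\end{align}
\end{proposition}

\begin{proof}
For $t>0$, let $\varrho_t=\vs+t\proj\varphi\in\calC$. Let $\{\chi_q\}$ be an orthonormal basis of eigenvectors of $\varrho_t$, with eigenvalues $r_q$, and let $c_q=|\langle\chi_q,\varphi\rangle|^2$. Then $\langle\chi_q,\vs\chi_q\rangle=r_q-tc_q\geq0$. Since $s'\leq\log(r_q+\eta)$ on $(0,r_q]$, Peierls' inequality gives
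\[
S(\vs)\geq\sum_qs(r_q-tc_q)\geq\sum_q\big(s(r_q)-tc_q\log(r_q+\eta)\big)
=S(\varrho_t)-t\langle\varphi,\log(\varrho_t+\eta)\varphi\rangle .
\]
Hence
\[
0\leq t^{-1}\big(F(\varrho_t)-F(\vs)\big)\leq\langle\varphi,\log(\varrho_t+\eta)\varphi\rangle+Q(\varphi,\varphi).
\]
As $t\to0$, $\log(\varrho_t+\eta)$ converges to $\log(\vs+\eta)$ in operator norm, and \eqref{ineq} follows.

Let $P$ be the orthogonal projection onto the kernel of $\vs$. For $\eta<1$, \eqref{ineq} yields
\[
|\log\eta|\,\|P\varphi\|_{L^2}^2\leq Q(\varphi,\varphi)+\log(\rho_0+1)\|\varphi\|_{L^2}^2 .
\]
Letting $\eta\to0$ shows that $P$ vanishes on the dense subspace $W^{1,\infty}$. So $P=0$, and $\{\phi_p\}$ is an orthonormal basis of $L^2$. By monotone convergence, \eqref{ineq} now gives $Q(\varphi,\varphi)\geq G(\varphi,\varphi)$, where
\[
G(\psi,\varphi)=\sum_p\lambda_p\langle\psi,\phi_p\rangle\langle\phi_p,\varphi\rangle .
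\]
As $\lambda_p\geq\lambda_0$, this series converges absolutely for $\psi,\varphi\in W^{1,\infty}$, and $Q-G$ is a nonnegative Hermitian form on $W^{1,\infty}$. Finally, the function
\[
t\mapsto F(\vs+t\proj{\phi_p})-F(\vs)=s(\rho_p+t)-s(\rho_p)+tQ(\phi_p,\phi_p),\qquad t>-\rho_p,
\]
is minimal at $t=0$. Thus $Q(\phi_p,\phi_p)=\lambda_p=G(\phi_p,\phi_p)$. The Cauchy--Schwarz inequality for $Q-G$ then gives $(Q-G)(\phi_p,\varphi)=0$, which is \eqref{EL}.
\end{proof}

\subsection{Step 3: Identification of the multipliers}

For $X,Y\in\ell^2(\Nm)$, write $X\cdot Y=\Re\sum_pX_p^*Y_p$ and $|X|^2=X\cdot X$. Consider the $\ell^2$-valued functions
\[
\Phi=(\sqrt{\rho_p}\,\phi_p)_{p\in\Nm},\qquad\Psi=(\lambda_p\sqrt{\rho_p}\,\phi_p)_{p\in\Nm},
\]
on which $\nabla$ and $D$ act componentwise. The constraints read $|\Phi|^2=n$ and $|\nabla\Phi|^2=k$. They imply $\Phi\cdot\nabla\Phi=bn$, and so
\begin{equation}\label{geom}
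\Phi\cdot D\Phi=0,\qquad |D\Phi|^2=D\Phi\cdot\nabla\Phi=1/a .
\end{equation}
By Lemma \ref{basic}, $|\Psi|\in L^2$ and $h=\Phi\cdot\Psi\in L^\infty$. In this notation,
\begin{equation}\label{Kgamma}
K(x,y)=\Big(\frac\Phi n+ab\,D\Phi\Big)(x)\cdot\nabla\Phi(y),\qquad
\gamma_\star(y)=-2\,\nabla\Phi(y)\cdot\int_y^1\Big(\Psi-\frac hn\Phi\Big)dx,
\end{equation}
so $K$ and $\gamma_\star$ are bounded.

Call $W=(w_p)_{p\in\Nm}$ a \emph{test sequence} if $w_p\in W^{1,\infty}$ for all $p$ and $|W|,|\nabla W|\in L^\infty$. For instance, $\Phi$ is a test sequence. We want to sum the equations \eqref{EL} over $p$. This needs an argument, because $\mu$ is not yet known to be countably additive.

\begin{lemma}\label{sumlem}
For every test sequence $W$,
\begin{equation}\label{sum}
\alpha(\Phi\cdot W)+\mu(D\Phi\cdot DW)=\int_0^1\Psi\cdot W\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $W^N$ be obtained from $W$ by replacing the components $p<N$ with zero. By \eqref{EL}, the identity holds for $W-W^N$. It is therefore enough to show that its three terms, evaluated at $W^N$, tend to zero as $N\to\infty$.

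By the Sobolev embedding, $\sup_\Omega|W^N|^2\lesssim\sum_{p\geq N}\|w_p\|_{H^1}^2\to0$, and likewise for $\Phi^N$. This settles the integral. It also shows that $\Phi\cdot W^N$ and its derivative $\nabla\Phi\cdot W^N+\Phi^N\cdot\nabla W$ tend to zero in $L^\infty$. Thus $\alpha(\Phi\cdot W^N)\to0$, and in particular $\alpha(|\Phi^N|^2)\to0$.

For the remaining term, let $\varrho^N=\sum_{p\geq N}\rho_p\proj{\phi_p}$. We have $F(\vs)=F(\vs-\varrho^N)+F(\varrho^N)$, so the minimality of $\vs$ forces $F(\varrho^N)\leq0$. That is,
\[
0\leq\mu(|D\Phi^N|^2)\leq-\sum_{p\geq N}s(\rho_p)-\alpha(|\Phi^N|^2)\longrightarrow0 .
\]
Since $\mu$ is positive, the Cauchy--Schwarz inequality gives
\[
|\mu(D\Phi\cdot DW^N)|^2=|\mu(D\Phi^N\cdot DW)|^2\leq\mu(|D\Phi^N|^2)\,\mu(|DW|^2)\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{ident}
Equation \eqref{adj} has exactly one solution in $L^\infty$. If $\alpha\in(W_r^{1,\infty})^*$ and $\mu\in(L_r^\infty)^*$ satisfy \eqref{sum} for all test sequences, then
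\[
\mu(f)=\int_0^1m_\star f\,dx,\qquad\alpha(\xi)=\int_0^1A_\star\,\xi\,dx
\qquad(f\in L_r^\infty,\ \xi\in W_r^{1,\infty}).
\]
\end{proposition}

\begin{proof}
The norm of $(\calL_K^*)^q$ on $L^\infty$ is at most $\|K\|_{L^\infty}^q/q!$, so $I-\calL_K^*$ is invertible. This is the first claim.

Take first $W=\xi\Phi/n$ in \eqref{sum}, with $\xi\in W_r^{1,\infty}$. Then $DW=\nabla(\xi/n)\,\Phi+(\xi/n)D\Phi$, and \eqref{geom} gives
\begin{equation}\label{alpha}
\alpha(\xi)=\int_0^1\frac hn\,\xi\,dx-\mu\Big(\frac{\xi}{an}\Big).
\end{equation}
We use this with $\xi=\Phi\cdot W$ to eliminate $\alpha$ from \eqref{sum}. For every test sequence $W$,
\begin{equation}\label{reduced}
\mu\Big(D\Phi\cdot DW-\frac{\Phi\cdot W}{an}\Big)=\int_0^1\Big(\Psi-\frac hn\Phi\Big)\cdot W\,dx .
\end{equation}
Take now $W(x)=\int_0^xf\,\nabla\Phi\,dy$, with $f\in L_r^\infty$. This is a test sequence, and $DW=f\nabla\Phi-bW$. By \eqref{geom} and \eqref{Kgamma},
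\[
D\Phi\cdot DW-\frac{\Phi\cdot W}{an}
=\frac1a\Big(f-\Big(\frac\Phi n+ab\,D\Phi\Big)\cdot W\Big)=\frac{f-\calL_Kf}{a}.
\]
By Fubini's theorem and \eqref{Kgamma}, the right side of \eqref{reduced} is $-\frac12\int_0^1\gamma_\star f\,dy$. So the functional $\mu_0(f)=2\mu(f/a)$ satisfies
\begin{equation}\label{mu0}
\mu_0(f)=\mu_0(\calL_Kf)-\int_0^1\gamma_\star f\,dy .
\end{equation}
Now $\mu_0$ is continuous on $L_r^\infty$, and $\|\calL_Kf\|_{L^\infty}\leq\|K\|_{L^\infty}\|f\|_{L^1}$. Hence \eqref{mu0} gives $|\mu_0(f)|\lesssim\|f\|_{L^1}$. It follows that $\mu_0$ is integration against a bounded function, and \eqref{mu0} says that this function solves \eqref{adj}. It is therefore $m_0$, and $\mu(f)=\frac12\mu_0(af)=\int_0^1m_\star f\,dx$. The formula for $\alpha$ follows from \eqref{alpha} and \eqref{defA}.
\end{proof}

\subsection{Step 4: Conclusion}

Item (i) is contained in Proposition \ref{eig}. Item (ii) was obtained in Step 3, where $m_\star\geq0$ because $\mu$ is positive.

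By Lemma \ref{sumlem} and Proposition \ref{ident}, $Q=\calQ_\star$ on $W^{1,\infty}$. The form $\calQ_\star$ is continuous on $H^1$, so by density \eqref{ineq} and \eqref{EL} hold for $\calQ_\star$ and all $\varphi\in H^1$. If $\varphi\in\calK_p$, then \eqref{ineq} gives
\[
\calQ_\star(\varphi,\varphi)\geq-\sum_{q\geq p}\log(\rho_q+\eta)\,|\langle\phi_q,\varphi\rangle|^2\geq-\log(\rho_p+\eta).
\]
Letting $\eta\to0$, we get $\calQ_\star(\varphi,\varphi)\geq\lambda_p$. By \eqref{EL}, equality holds for $\varphi=\phi_p$. This proves (iii).

Finally, the operator $\sum_p\rho_p\proj{\phi_p^*}$ has the same density, kinetic energy and entropy as $\vs$, and the opposite current. By uniqueness it equals $\vs$. Hence $j[\vs]=0$, and Theorem \ref{mainth} is proved.\qed

\section{Other proofs}\label{otherproof}

\subsection{Proof of Lemma \ref{basic}}\label{proofbasic}

(i) For $N\geq1$, let $\Pi$ be the orthogonal projection onto the span of the functions $\cos(q\pi x)$, $0\leq q<N$. Then $\|(I-\Pi)\phi\|_{L^2}\leq(\pi N)^{-1}\|\nabla\phi\|_{L^2}$ for $\phi\in H^1$. By the min-max principle,
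\[
\rho_N\leq\sup_{\Pi\varphi=0,\ \|\varphi\|_{L^2}=1}\ \sum_p\rho_p|\langle(I-\Pi)\phi_p,\varphi\rangle|^2\leq\frac{\|k[\varrho]\|_{L^1}}{\pi^2N^2}.
\]
The claim follows, since $x(1+\log^2x)\lesssim x^{2/3}$ on bounded intervals.

(ii) Since $s$ is convex and $s(0)=0$, Jensen's inequality gives
\[
s(\langle\chi_q,\varrho\chi_q\rangle)\leq\sum_ps(\rho_p)|\langle\chi_q,\phi_p\rangle|^2 .
\]
Summing over $q$ gives Peierls' inequality, the double series being absolutely convergent by (i). If $\varrho=t\varrho_1+(1-t)\varrho_2$ with $0<t<1$, and $\{\chi_q\}$ is an eigenbasis of $\varrho$, then
\[
S(\varrho)\leq t\sum_qs(\langle\chi_q,\varrho_1\chi_q\rangle)+(1-t)\sum_qs(\langle\chi_q,\varrho_2\chi_q\rangle)\leq tS(\varrho_1)+(1-t)S(\varrho_2).
\]

(iii) We have $\|\phi_p\|_{L^\infty}^2\lesssim\|\phi_p\|_{L^2}\|\phi_p\|_{H^1}=\|\phi_p\|_{H^1}$. Up to a constant, the sum is thus at most
\[
\Big(\sum_p\rho_p(1+|\log\rho_p|)^2\Big)^{1/2}\Big(\sum_p\rho_p\|\phi_p\|_{H^1}^2\Big)^{1/2},
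\]
which is finite by (i).\qed

\subsection{Proof of Proposition \ref{coef}}

(i) In \eqref{EL}, take $\varphi=\sqrt n\int_0^xf\,dy$ with $f\in L^\infty$, so that $D\varphi=\sqrt n\,f$. Since $f$ is arbitrary, Fubini's theorem gives
\[
m_\star\sqrt n\,D\Phi=J\quad\text{a.e.},\qquad\text{where}\quad J(x)=\int_x^1\sqrt n\,(\Psi-A_\star\Phi)\,dy .
\]
The components of $J$ are absolutely continuous and vanish a.e.\ on $Z=\{m_\star=0\}$. So their derivatives also vanish a.e.\ on $Z$, which means that $(\lambda_p-A_\star)\phi_p=0$ a.e.\ on $Z$. Since $\lambda_p\to\infty$ and $A_\star$ is bounded, all but finitely many $\phi_p$ vanish a.e.\ on $Z$. As $\{\phi_p\}$ is a basis of $L^2$, the space $L^2(Z)$ has finite dimension. Hence $Z$ has measure zero.

By \eqref{geom}, we then have $|J|=m_\star\sqrt{n/a}>0$ and $J/|J|=\sqrt a\,D\Phi$ a.e. Also, $\nabla h=2\nabla\Phi\cdot\Psi\in L^2$. The function $|J|$ is absolutely continuous and vanishes at $x=1$, and \eqref{geom} gives
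\[
\nabla|J|=\frac{J}{|J|}\cdot\nabla J=-\sqrt{an}\;D\Phi\cdot\Psi
=-\sqrt{an}\,\Big(\frac{\nabla h}{2}-bh\Big)=-\frac12\sqrt{an^3}\;\nabla\Big(\frac hn\Big).
\]
Integrating over $(x,1)$ yields the formula for $m_\star$.

(ii) Let $\calQ$ be the form with coefficients $m$ and $A$. The first variation in \eqref{minieig} gives $\calQ(\phi_p,\varphi)=\lambda_p\langle\phi_p,\varphi\rangle$ for all $\varphi\in H^1$ orthogonal to $\phi_0,\dots,\phi_{p-1}$. In particular $\calQ(\phi_q,\phi_p)=0$ for $q<p$. Since $\calQ$ is Hermitian, the identity extends to all $\varphi\in H^1$. Summing over $p$ by dominated convergence, we obtain \eqref{sum} with $\alpha(\xi)=\int_0^1A\xi\,dx$ and $\mu(f)=\int_0^1mf\,dx$. Proposition \ref{ident} then gives $m=m_\star$ and $A=A_\star$.\qed

\end{document}
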